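# Singular power LCM matrices exist for every exponent: a proof of Hong's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2002 Hong conjectured that for every positive integer $t$ there is a gcd-closed set $S$ whose power LCM matrix $([x,y]^t)_{x,y\in S}$ is singular. We prove this conjecture in two stronger forms. First, $S$ can be built from any three prescribed primes, whereas two primes never suffice. Second, if the primes are not prescribed, $S$ can be chosen with at most $t^{15+o(1)}$ elements. We deduce that for every $t$ there are infinitely many even and infinitely many odd primitive singular numbers.

## 1. Introduction

Write $(x,y)$ and $[x,y]$ for the gcd and the lcm. A finite set $S$ of positive integers is *gcd-closed* if $(x,y)\in S$ for all $x,y\in S$. For a positive integer $t$, its power GCD and power LCM matrices are
$$(S^t)=\big((x,y)^t\big)_{x,y\in S},\qquad [S^t]=\big([x,y]^t\big)_{x,y\in S}.$$

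Two questions going back to Bourque and Ligh [1] have shaped the subject. The first is when $(S^t)$ divides $[S^t]$. Its solution for gcd-closed sets was completed by Zhao, Wang and Fu [16], and Zhu [17] has since treated unequal exponents. The second is when $[S^t]$ is singular, which the introduction of [16] singles out as difficult. Its basic conjecture is the following.

**Conjecture (Hong [12]; see also [3]).** For every positive integer $t$ there is a positive integer $k(t)$ such that $[S^t]$ is nonsingular for every gcd-closed $S$ with $|S|\le k(t)$, while for every $n>k(t)$ some gcd-closed $S$ with $|S|=n$ has $[S^t]$ singular.

### Previous results

* Bourque and Ligh conjectured that $[S^1]$ is nonsingular for all gcd-closed $S$. Haukkanen, Wang and Sillanpää [10] gave a counterexample with nine elements, and Hong [11] proved $k(1)=7$.
* Cao [3] proved $k(t)\ge8$ for $t\ge2$ and conjectured equality.
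* Hong [13, 14] proved that $[S^t]$ is nonsingular if every element of the gcd-closed set $S$ has at most two distinct prime factors.
* Haukkanen, Mattila and Mäntysalo [9] found a singular example with odd elements for $t=1$. They also obtained singular examples for certain real exponents by a continuity argument, which does not allow the exponent to be prescribed. See also [15].

To my knowledge, no singular example, and hence no upper bound for $k(t)$, was known for any integer $t\ge2$.

### New results

**Theorem 1.** Let $t\ge1$ be an integer and let $a,b,c>1$ be pairwise coprime integers. There is a gcd-closed set $S\subset\{a^ib^jc^k:i,j,k\ge0\}$ with $\det[S^t]=0$. In particular, Hong's conjecture holds for every $t$.

Together with Hong's two-prime theorem, this gives a classification: *a set of primes supports a gcd-closed set with singular $[S^t]$ if and only if it has at least three elements.*

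**Theorem 2.** $k(t)\le t^{15+o(1)}$ as $t\to\infty$.

Hong [14] introduced primitive singular numbers (defined in Section 2). For $t=1$ he conjectured that there are infinitely many even ones and no odd ones. The second assertion was refuted in [9]. We obtain the first as a special case of the following.

**Corollary 3.** For every $t\ge1$ and any three distinct primes, there is a primitive $t$-singular number whose prime factors are exactly these three.

Section 2 contains an explicit singular example for $t=2$ with 22 elements. Section 5 shows that the $n$-term $abc$ conjecture implies $k(t)\to\infty$, so the bound in Theorem 2 should not be replaceable by a constant. All other results are unconditional.

## 2. Reduction to an alternating sum

Let $S$ be gcd-closed, and let $\mu_S$ be the Möbius function of $S$ ordered by divisibility. The standard determinant formula (see [9, §2]) is
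$$\det[S^t]=\prod_{x\in S}x^t\,\Psi_S(x),\qquad \Psi_S(x)=\sum_{y\in S,\ y\mid x}\mu_S(y,x)\,(x/y)^t. \tag{1}$$
An integer $x$ is *$t$-singular* if $\Psi_S(x)=0$ for some gcd-closed $S\ni x$. It is *primitive* if, in addition, no proper divisor of $x$ is $t$-singular.

Adjoining a proper multiple of $\operatorname{lcm}(S)$ to $S$ keeps it gcd-closed and leaves the old values $\Psi_S(x)$ unchanged. So one singular example gives singular examples of every larger size. Hong's conjecture therefore says that a singular example exists, and $k(t)+1$ is the least size of one.

For a finite set $A$ of positive integers put $\ell_A=\operatorname{lcm}(A)$, with $\ell_\emptyset=1$. For a finite set $G$ put
$$K_t(G)=\sum_{A\subseteq G}(-1)^{|A|}\ell_A^{\,t},\qquad L(G)=\{\ell_A:A\subseteq G\}.$$

**Lemma 2.1.** Suppose $1\notin G$ and $K_t(G)=0$. Let $M=\ell_G$. Then $S=\{M/\ell:\ell\in L(G)\}$ is gcd-closed and $[S^t]$ is singular.

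*Proof.* Put $x_A=M/\ell_A$. Then $(x_A,x_B)=x_{A\cup B}$ and $[x_A,x_B]\,\ell_A=x_B\,\ell_{A\cup B}$. Define a vector indexed by $S$ by
$$v_y=\sum_{A:\ x_A=y}(-1)^{|A|}\ell_A^{\,t}.$$
Since $1\notin G$, we have $v_M=1$. For every $B\subseteq G$,
$$\sum_{y\in S}[x_B,y]^t\,v_y=x_B^t\sum_{A\subseteq G}(-1)^{|A|}\ell_{A\cup B}^{\,t}.$$
If $B=\emptyset$, the last sum is $K_t(G)=0$. Otherwise fix $g\in B$. For $g\notin A$, the terms belonging to $A$ and $A\cup\{g\}$ cancel. Hence $[S^t]v=0$. ∎

**Example ($t=2$).** Let $G=\{30,55,435,530,3751\}$, and note that $3751=11^2\cdot31$. We have
$$K_2(\{6,87,106\})=1-6^2-87^2-106^2+174^2+318^2=112560.$$
Separating the subsets of $G$ whose lcm is divisible by $5$ gives
$$K_2(G)=(1-5^2)(1-3751^2)+5^2(1-11^2)\cdot112560=337680000-337680000=0.$$
The resulting set $S$ consists of $46110$, $172958610$, and the products $xy$ with
$$x\in\{1,29,53,87,106,1537,9222\},\qquad y\in\{1,341,3751\},$$
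except $9222\cdot3751$. It has 22 elements, so $k(2)\le21$.

We need one generating function identity. Let $a_1,\dots,a_r>1$ be pairwise coprime, and let $\mathcal M$ be the multiplicative monoid they generate. For $m=\prod a_i^{n_i}$, write $m(\mathbf X)=\prod X_i^{n_i}$. Let $G\subset\mathcal M$ be finite, and let $D$ be the set of elements of $\mathcal M$ divisible by no element of $G$. Inclusion–exclusion gives the identity of formal power series
$$\sum_{A\subseteq G}(-1)^{|A|}\ell_A(\mathbf X)=\prod_{i=1}^r(1-X_i)\sum_{m\in D}m(\mathbf X). \tag{2}$$
This is the usual formula for the Hilbert series of the quotient by a monomial ideal; compare the lcm-lattices of [8].

## 3. Any three primes suffice

Fix pairwise coprime integers $1<a<b<c$. A *monomial* is a rational number $a^ib^jc^k$ with $i,j,k\in\mathbb Z$. Its exponents are uniquely determined, and its *degree* is $i+j+k$. We call it *even* if all three exponents are even.

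Let $\mathcal M$ be the set of monomials with nonnegative exponents. A *down-set* is a subset of $\mathcal M$ closed under taking divisors in $\mathcal M$. Write $\Sigma(T)$ for the sum of the elements of a finite set $T$.

**Proposition 3.1.** Every sufficiently large integer equals $\Sigma(D)$ for some finite down-set $D$.

This is an analogue for down-sets of the $d$-completeness problem of Erdős and Lewin [5] (see also [4]), which concerns antichains. The proof works among monomials of one degree, builds a progression of subset sums there, and then corrects residues. I recall a similar plan from an announced solution of the Erdős–Lewin problem, for which I have no precise reference. No result on $d$-completeness is used here.

### 3.1. Proposition 3.1 implies Theorem 1

It suffices to find a finite $G\subset\mathcal M\setminus\{1\}$ with $K_1(G)=0$. Indeed, we can apply this to $a^t,b^t,c^t$, take $t$-th roots of the elements of $G$, and use Lemma 2.1.

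Write $[u]_x=1+x+\dots+x^{u-1}$. If $x>1$ is coprime to $d$, then $d\mid[u]_x$ whenever $u$ is a multiple of the order of $x$ modulo $d(x-1)$.

Factor $a-1=d_1d_2$, where $(d_1,b)=1$ and every prime factor of $d_2$ divides $b$. Fix $u\ge1$ with $d_1\mid[u]_b$. Since $c$ is coprime to $d_2b^u$, there are arbitrarily large $v$ with $d_2b^u\mid[v]_c$. For such $v$,
$$N=\frac{[u]_b\,[v]_c}{(a-1)\,b^u}$$
is a positive integer less than $c^v$, and it tends to infinity with $v$.

Take $v$ large. Proposition 3.1 gives a finite down-set $D'$ with $\Sigma(D')=N$. Since $N<c^v$, all elements of $D'$ have $c$-exponent less than $v$. Therefore the disjoint union
$$D=\{a^ib^jc^k: i\ge0,\ 0\le j<u,\ 0\le k<v\}\ \cup\ b^uD'$$
is a down-set.

Let $G$ be the set of minimal elements of $\mathcal M\setminus D$ under divisibility. It is finite by Dickson's lemma, and $1\notin G$. By (2),
$$\sum_{A\subseteq G}(-1)^{|A|}\ell_A(X,Y,Z)=(1-Y)(1-Z)\Big([u]_Y[v]_Z+(1-X)\,Y^u\sum_{m\in D'}m(X,Y,Z)\Big).$$
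Both sides are polynomials, so we may substitute $(X,Y,Z)=(a,b,c)$. The last factor becomes $[u]_b[v]_c-(a-1)b^uN=0$. Thus $K_1(G)=0$. ∎

### 3.2. Subset sums of monomials of one degree

**Lemma 3.2.** Let $m$ be an even monomial and $Z$ a finite set of monomials. Then $m$ is a sum, with signs $\pm1$, of distinct even monomials that have the same degree as $m$ and lie outside $Z$.

*Proof.* Choose a positive even integer $\rho$ exceeding the absolute value of every exponent of $z/m$, for all $z\in Z$. There are $\nu=\binom{d+2}2$ numbers $(a^ib^jc^k)^\rho$ with $i,j,k\ge0$ and $i+j+k=d$. Their $2^\nu$ subset sums are integers in $[0,\nu c^{\rho d}]$. For large $d$, two different subsets therefore have the same sum.

Cancelling common terms gives a nonempty relation $\sum\pm y=0$. Solve it for one term $y_0$ and multiply by $m/y_0$ to obtain
$$m=\sum_{y\ne y_0}\pm\, m\,y/y_0.$$
Each $y/y_0$ has degree $0$, and its exponents are multiples of $\rho$, not all zero. Hence $my/y_0$ is even, has the degree of $m$, and is not in $Z$. ∎

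For the rest of this section put $h=2c$.

**Lemma 3.3.** For every $L\ge1$ there are a finite set $T$ of even monomials of degree $h$ and a number $\sigma_0\ge0$ such that $\sigma_0,\sigma_0+1,\dots,\sigma_0+L$ are subset sums of $T$.

*Proof.* Since $(a^h,b^h)=1$, we can write $1$ as a finite sum of terms $\pm a^h$ and $\pm b^h$, with repetitions. Take $L$ copies of this expression. Replace their terms one at a time using Lemma 3.2, each time avoiding all monomials introduced so far.

This gives pairwise disjoint sets $T_r^+,T_r^-$ ($1\le r\le L$) of even monomials of degree $h$ with $\Sigma(T_r^+)-\Sigma(T_r^-)=1$. Let $T$ be their union and put $\sigma_0=\sum_r\Sigma(T_r^-)$. Choosing one of $T_r^+,T_r^-$ for each $r$ gives the required sums. ∎

We also use a standard fact.

$(*)$ *The subset sums of any $q-1$ integers coprime to $q$ cover all residues modulo $q$.*

Indeed, a nonempty proper subset of $\mathbb Z/q\mathbb Z$ is not invariant under adding a unit. So each new term enlarges the set of subset sums until it is everything.

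**Lemma 3.4.** There are positive integers $e,n_0$ and constants $\sigma,C\ge0$ with the following property. For each $n\ge n_0$, with $W_n=(ab)^ec^n$, there is a finite set $R_n$ of monomials of degree $h$ such that:

1. $W_nR_n\subset\mathcal M$ and $\Sigma(R_n)\le C$;
2. each element of $R_n$ has $b$-exponent at least $0$ or $c$-exponent at least $-n_0$;
3. every $x\in[\sigma,\sigma+1]$ with $W_nx\in\mathbb Z$ is a subset sum of $R_n$.

*Proof.* For $s\ge1$ let
$$U_s=\{a^ib^{h+s-i}c^{-s}: i=1,3,\dots,2c-3\}.$$
This set has $c-1$ elements, and $\Sigma(U_s)\le c\,b^h(b/c)^s$. So we can choose an integer $L\ge2+\sum_{s\ge1}\Sigma(U_s)$. Take $T$ and $\sigma_0$ from Lemma 3.3. Let $e$ be an odd integer exceeding the absolute values of all exponents occurring in $T$.

As $s\to\infty$, the monomials $a^{-e}b^{h+e+s}c^{-s}$ and $a^{h+e+s}b^{-e}c^{-s}$ tend to $0$. Choose a set $F_a$ of $a^e-1$ monomials of the first kind and a set $F_b$ of $b^e-1$ monomials of the second kind, all with $s\ge1$, such that $\Sigma(F_a)+\Sigma(F_b)\le1$. Choose $n_0\ge e$ so that all their $c$-exponents are at least $-n_0$. Put
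$$R_n=T\cup F_a\cup F_b\cup U_1\cup\dots\cup U_n,\qquad \sigma=\sigma_0+L-1.$$
The union is disjoint. Only $T$ contains even monomials, and the other sets are distinguished by their negative exponents. Properties 1 and 2 hold with $C=\Sigma(T)+L$.

For property 3, let $\xi=x-\sigma_0$. Then $\xi\in[L-1,L]$ and $W_n\xi\in\mathbb Z$. We remove the denominator of $\xi$ in three steps, using $(*)$ each time.

* The elements of $W_nF_a$ are integers coprime to $a$. After subtracting a suitable subset sum of $F_a$ from $\xi$, we have $b^ec^n\xi\in\mathbb Z$.
* The elements of $b^ec^nF_b$ are integers coprime to $b$. After subtracting a suitable subset sum of $F_b$, we have $c^n\xi\in\mathbb Z$.
* The elements of $c^sU_s$ are integers coprime to $c$. For $s=n,n-1,\dots,1$ in turn, subtracting a suitable subset sum of $U_s$ takes us from $c^s\xi\in\mathbb Z$ to $c^{s-1}\xi\in\mathbb Z$.

In total we have subtracted at most $L-1$. What remains is therefore an integer $j\in[0,L]$, and $\sigma_0+j$ is a subset sum of $T$. Adding back the subtracted terms represents $x$. ∎

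### 3.3. Proof of Proposition 3.1

Fix $n>n_0$, and put $W=W_n$ and $R=W R_n\subset\mathcal M$. The elements of $R$ have equal degree, so none divides another. By Lemma 3.4, every integer in $[\sigma W,\sigma W+W]$ is a subset sum of $R$.

Let $D_0$ be the set of proper divisors in $\mathcal M$ of elements of $R$. It is a down-set disjoint from $R$. The divisors in $\mathcal M$ of any $m\in\mathcal M$ sum to at most $8m$, so $\Sigma(D_0)\le8CW$.

Let $P$ be the set of elements of $\mathcal M$ that are at most $W$ and are divisible by no element of $R$. This is also a down-set. For each $s$ with $n_0<s\le n$, choose $i\ge0$ such that
$$1/a<a^ib^{-1}c^{-s}\le1.$$
Then $Wa^ib^{-1}c^{-s}$ lies in $\mathcal M$, and by property 2 it lies in $P$. Hence
$$\Sigma(P)\ge(n-n_0)W/a.$$

Add the elements of $P\setminus D_0$ to $D_0$ one at a time, in increasing order. This gives down-sets $D_0\subset D_1\subset\dots\subset D_r=D_0\cup P$. They are disjoint from $R$, and $\Sigma(D_{i+1})-\Sigma(D_i)\le W$.

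For every $E\subseteq R$, the set $D_i\cup E$ is a down-set. So every integer in
$$[\Sigma(D_i)+\sigma W,\ \Sigma(D_i)+\sigma W+W]$$
is the sum of a finite down-set. Consecutive intervals of this form meet. Thus every integer in
$$\big[(8C+\sigma)W_n,\ (n-n_0)W_n/a\big]$$
is the sum of a finite down-set. Since $W_{n+1}=cW_n$, the intervals for $n$ and $n+1$ overlap for all large $n$. They therefore cover all sufficiently large integers. ∎

This completes the proof of Theorem 1.

## 4. Singular matrices of polynomial size

This section is independent of Section 3. Fix $0<\varepsilon<1$ and let $t$ be sufficiently large. We write $\tilde O(t^d)$ for $O(t^d(\log t)^{O(1)})$. Now put
$$a=2t,\qquad b=2t+1,\qquad c=2t-1.$$
These integers are pairwise coprime.

We first construct a way to add many values of $K_t$ while keeping the number of lcms small. We then represent a long arithmetic progression by sums of $t$-th powers. Finally we combine the two to obtain the value zero.

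### 4.1. Sieves

For $m\ge1$, let $\delta_m$ be the indicator function of the multiples of $m$ among the positive integers. Put $\delta_0=0$. The functions $\delta_m$ with $m\ge1$ are linearly independent, and $\delta_m\delta_{m'}=\delta_{[m,m']}$. Define a linear functional $\mathsf E$ on their span by
$$\mathsf E\,\delta_m=m^t.$$
This formula also holds for $m=0$.

By a *lattice* we mean a finite lcm-closed set $\Lambda$ of positive integers containing $1$. The span $V(\Lambda)$ of the $\delta_m$ with $m\in\Lambda$ is closed under multiplication. If all elements of $\Lambda$ are coprime to all elements of a lattice $\Lambda'$, then the product set $\Lambda\Lambda'$ is a lattice, and
$$\mathsf E(ff')=\mathsf Ef\cdot\mathsf Ef'\qquad(f\in V(\Lambda),\ f'\in V(\Lambda')). \tag{3}$$

A *sieve* is a $\{0,1\}$-valued function $f$ on the positive integers such that $f(y)\ge f(x)$ whenever $y\mid x$.

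**Lemma 4.1.** If $f\in V(\Lambda)$ is a sieve with $f(1)=1$ and $\mathsf Ef=0$, then $k(t)<|\Lambda|$.

*Proof.* Let $G=\{m\in\Lambda:f(m)=0\}$, so $1\notin G$. For any $x$ we have $f(x)=f(x')$, where $x'\in\Lambda$ is the lcm of the elements of $\Lambda$ dividing $x$. Hence $f(x)=0$ exactly when an element of $G$ divides $x$. So $f=\prod_{g\in G}(1-\delta_g)$ and $K_t(G)=\mathsf Ef=0$. Apply Lemma 2.1, noting that $L(G)\subseteq\Lambda$. ∎

### 4.2. Adding sieves

We use the sunflower lemma of Erdős and Rado [6]: among more than $w!(n-1)^w$ distinct sets of size $w$, there are $n$ whose pairwise intersections all coincide. Its use to find disjoint sets with equal sums follows Erdős and Sárközy [7].

**Lemma 4.2.** Let $n=\lfloor t^{8+\varepsilon}\rfloor$. There are a positive integer $\Pi$ coprime to $abc$, and integers $\beta$ and $\Phi\ne0$, satisfying
$$\log\Pi=\tilde O(1),\qquad \log|\Phi|=\tilde O(t),\qquad|\beta|\le t^{25}|\Phi|,$$
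with the following property.

Let $\Lambda$ be a lattice whose elements are coprime to $\Pi$. Let $f_0,\dots,f_n\in V(\Lambda)$ be sieves with $f_0(1)=1$ and $f_z\le f_0$ for all $z$. Then there are a lattice $\Lambda^*$ with $|\Lambda^*|\le4t^{10+2\varepsilon}|\Lambda|$ and a sieve $f\in V(\Lambda^*)$ such that $f(1)=1$ and
$$\mathsf Ef=\beta\,\mathsf Ef_0+\Phi\sum_{z=1}^n\mathsf Ef_z.$$

*Proof.* Let $r$ be the least even integer with $2^r\ge t^{10+2\varepsilon}$. Let $\pi_1,\dots,\pi_r$ be the first $r$ primes not dividing $abc$, and let $\Pi$ be their product. Both $r$ and the number of prime factors of $abc$ are $O(\log t)$. So all $\pi_i\le t$, and $\log\Pi=O(\log^2t)$.

For $F\subseteq\{1,\dots,r\}$ put
$$\chi_F=\prod_{i\in F}\delta_{\pi_i}\prod_{i\notin F}(1-\delta_{\pi_i}).$$
Call $\mathsf E\chi_F$ the *weight* of $F$. By (3), it is an integer with sign $(-1)^{r-|F|}$ and absolute value between $2^{-r}\Pi^t$ and $\Pi^t$.

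Let $w=\lceil t\log_2\Pi\rceil=\tilde O(t)$. The number of sets $F$ of size $r/2$ is
$$\nu=\binom r{r/2}\ge\frac{2^r}{r+1}\ge4nw^2.$$
So there are at least $(\nu/w)^w\ge(4nw)^w$ families consisting of $w$ such sets. Their total weights all have the same sign, and take at most $w\Pi^t\le w2^w<4^w$ values. Hence more than $(nw)^w\ge w!(n-1)^w$ of these families have the same total weight.

Apply the sunflower lemma and remove the common intersection. We obtain pairwise disjoint nonempty families $\mathcal F_1,\dots,\mathcal F_n$ of sets of size $r/2$, all with the same total weight $\Phi$. We have $2^{-r}\Pi^t\le|\Phi|\le w\Pi^t$. Put $\beta=\sum_{|F|<r/2}\mathsf E\chi_F$. Then $|\beta|\le2^r\Pi^t\le4^r|\Phi|\le t^{25}|\Phi|$.

Given the sieves $f_z$, let $\Lambda^*=\{md:m\in\Lambda,\ d\mid\Pi\}$ and
$$f=f_0\sum_{|F|<r/2}\chi_F+\sum_{z=1}^nf_z\sum_{F\in\mathcal F_z}\chi_F.$$
The bound on $|\Lambda^*|$ is clear, and the formula for $\mathsf Ef$ follows from (3).

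Put $F(x)=\{i:\pi_i\mid x\}$. Then $f(x)$ equals $f_0(x)$ if $|F(x)|<r/2$, equals $f_z(x)$ if $F(x)\in\mathcal F_z$, and is $0$ otherwise. In particular $f(1)=1$.

Suppose $f(x)=1$ and $y\mid x$. If $F(y)=F(x)$, then $f(y)=1$ because each $f_z$ is a sieve. Otherwise $|F(y)|<r/2$, and $f(y)=f_0(y)\ge f_0(x)=1$. So $f$ is a sieve. ∎

### 4.3. A long progression of sums of powers

Let $h$ be the least integer with $(b/a)^h\ge a$, and put
$$Q=a^{ht},\qquad\mathcal B=\{0\}\cup\{a^ib^j:i\ge0,\ 0\le j\le h\}.$$
Then $h=\tilde O(t)$ and $\log Q=\tilde O(t^2)$. An *$s$-sum* is a number $m_1^t+\dots+m_s^t$ with all $m_i\in\mathcal B$. Repetitions are allowed.

**Lemma 4.3.** For each integer $x\ge0$ there is an integer $\operatorname{rem}(x)\in[0,Q)$ such that $x-\operatorname{rem}(x)$ is an $s$-sum whenever $x<2^s$.

*Proof.* If $x\ge Q$, choose $d\ge h$ with $a^d\le x^{1/t}<a^{d+1}$. The numbers $a^{d-j}b^j$ for $0\le j\le h$ increase by the ratio $b/a$, from $a^d$ to at least $a^{d+1}$. Since $(b/a)^t<2$, one of them, say $m$, satisfies $x/2<m^t\le x$.

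Subtract $m^t$, and repeat until the remainder is less than $Q$. If $x<2^s$, this takes at most $s$ steps. Pad the sum with zeros. ∎

**Lemma 4.4.** There is a positive integer $q$ with $\log q=\tilde O(t^3)$ and the following property. For every integer $B\ge1$ there are integers $\sigma\ge0$ and $N\le B\cdot\tilde O(t^4)$ such that all the numbers
$$\sigma+qy\qquad(y\in\mathbb Z,\ 0\le y<a^{tB})$$
are $N$-sums and are at most $\exp\big(B\cdot\tilde O(t)+\tilde O(t^3)\big)$.

*Proof.* Let $J=\lceil t\log_2a\rceil$. By the pigeonhole principle, there are integers $0\le x<x'\le Q^J$ such that
$$\operatorname{rem}(2^jx)=\operatorname{rem}(2^jx')\qquad(0\le j<J).$$
Put $q=x'-x$ and $z_j=2^jx-\operatorname{rem}(2^jx)$. Choose $s=\tilde O(t^3)$ with $(2Q)^J<2^s$. By Lemma 4.3, both $z_j$ and $z_j+2^jq$ are $s$-sums less than $2^s$.

Put $\sigma=\sum_{i<B}\sum_{j<J}a^{ti}z_j$ and $N=BJs$. Expand $y$ in base $a^t$, and expand each digit in base $2$. This gives $y=\sum_{i<B}\sum_{j<J}\eta_{ij}a^{ti}2^j$ with $\eta_{ij}\in\{0,1\}$. Hence
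$$\sigma+qy=\sum_{i<B}\sum_{j<J}a^{ti}\,(z_j+\eta_{ij}2^jq).$$
Since $a\mathcal B\subseteq\mathcal B$, this is an $N$-sum. It is at most $BJ2^sa^{tB}$. ∎

### 4.4. Proof of Theorem 2

**Parameters.** Take $\Pi,\beta,\Phi$ from Lemma 4.2 and $q$ from Lemma 4.4. Put
$$H=q\,abc\,\Pi\,|\Phi|,\qquad p=H+1,\qquad u=p^t-1.$$
Since $(p,uH)=1$, there is an integer $p'\in[1,uH]$ with $pp'\equiv1\pmod{uH}$. The integers $p,p'$ need not be prime. Both are congruent to $1$ modulo $H$, so both are coprime to $abc\Pi$. Put
$$u'=(p')^t-1,\qquad v=(pp')^t-1=u+u'+uu',\qquad\kappa=c^t-1.$$
Then $H\mid u'$, and consequently
$$uH\mid v,\qquad uH\mid u+u'. \tag{4}$$
The sizes are $\log p=\tilde O(t^3)$, $\log p'=\tilde O(t^4)$ and $\log v=\tilde O(t^5)$.

Let $B$ be the least positive integer with $a^{tB}>v\kappa(Q+1)$, so that $B=\tilde O(t^4)$. Take $\sigma$ and $N$ from Lemma 4.4. Then $N=\tilde O(t^8)$, and every term of the progression is at most $\exp\tilde O(t^5)$.

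**An exact equation.** Define
$$T=-v\beta/\Phi+(u+u')(\sigma-N).$$
Since $q\Phi\mid H$, (4) shows that $T$ is an integer divisible by $uq$.

Put $\tau=\lceil T/(v\kappa)\rceil$. We have $0\le u+u'\le v$ and, for large $t$, $t^{25}+N<\kappa$. It follows that $0\le\tau\le\sigma+1$.

Choose $s=\tilde O(t^5)$ with $\tau+Q+s<2^s$. Lemma 4.3, applied to $\tau+Q+s$, gives an $s$-sum of the form $\rho+s$ with $\tau<\rho\le\tau+Q$. Then $v\kappa\rho-T$ is a positive multiple of $uq$ and is less than $v\kappa(Q+1)$. So there is an integer $y$ with $0\le y<a^{tB}$ and
$$T+uqy-v\kappa\rho=0. \tag{5}$$

**The sieves.** Let $f_0=1-\delta_{pp'}$. Then $f_0(1)=1$ and $\mathsf Ef_0=-v$. We use three groups of further sieves. In each group, $m$ runs with multiplicity over the bases $m_i\in\mathcal B$ of the indicated sum. The last column is computed from (3).

| Sieves | Sum supplying $m$ | Total value of $\mathsf E$ |
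|---|---|---|
| $(1-\delta_p)(1-\delta_m)$ | the $N$-sum $\sigma+qy$ | $u(\sigma+qy-N)$ |
| $(1-\delta_{p'})(1-\delta_m)$ | the $N$-sum $\sigma$ | $u'(\sigma-N)$ |
| $(1-\delta_{pp'})(1-\delta_c)(1-\delta_m)$ | the $s$-sum $\rho+s$ | $-v\kappa\rho$ |

Each of these sieves is at most $f_0$. Their number is $2N+s=\tilde O(t^8)$, which is at most $n$ for large $t$. Pad the list with zero functions to obtain $f_1,\dots,f_n$.

Every base $m$ used satisfies $m^t\le\exp\tilde O(t^5)$. So all the sieves lie in $V(\Lambda)$, where
$$\Lambda=\{1,p,p',[p,p'],pp'\}\cdot\{1,c\}\cdot\{a^ib^j:0\le i\le I,\ 0\le j\le h\}$$
and $I=\tilde O(t^4)$. This is a lattice of size $\tilde O(t^5)$, and its elements are coprime to $\Pi$.

Lemma 4.2 now gives a sieve $f\in V(\Lambda^*)$ with $f(1)=1$. By (5),
$$\mathsf Ef=\Phi\,(T+uqy-v\kappa\rho)=0.$$
Lemma 4.1 yields $k(t)<|\Lambda^*|=\tilde O(t^{15+2\varepsilon})$. Since $\varepsilon$ was arbitrary, Theorem 2 follows. ∎

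## 5. Consequences

### Primitive singular numbers

*Proof of Corollary 3.* By Theorem 1 and (1), some number composed of the three given primes is $t$-singular. It has a primitive $t$-singular divisor. By Hong's two-prime theorem, this divisor involves all three primes.

For completeness, here is a proof of that last step. Let $S$ be gcd-closed, let $x\in S$, and put $G=\{x/y:y\in S,\ y\mid x,\ y\ne x\}$. For $y\in S$ dividing $x$,
$$\mu_S(y,x)=\sum_{A\subseteq G,\ \ell_A=x/y}(-1)^{|A|}. \tag{6}$$
Indeed, fix $z\in S$ dividing $x$. Summing the right side over $y\in S$ with $z\mid y\mid x$ gives $\sum(-1)^{|A|}$ over all $A\subseteq\{g\in G:g\mid x/z\}$. This is $1$ if $z=x$ and $0$ otherwise, which is the defining recursion for $\mu_S$. Hence $\Psi_S(x)=K_t(G)$.

Now suppose that $x$ has no prime factors other than the distinct primes $p$ and $q$.

* If $G$ is empty, then $K_t(G)=1$.
* If $g=\gcd(G)>1$, then $K_t(G)\equiv1\pmod g$.
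* Otherwise $G$ contains a power of $p$ and a power of $q$. The set $D$ in (2) is then finite and contains $1$, so $K_t(G)=(p^t-1)(q^t-1)\sum_{m\in D}m^t>0$.

In every case $\Psi_S(x)\ne0$. ∎

### Lcm-closed sets and rational exponents

Let $M=\operatorname{lcm}(S)$. The map $x\mapsto M/x$ takes gcd-closed sets to lcm-closed sets. It preserves singularity, because $[M/x,M/y]=M[x,y]/(xy)$. So Theorems 1 and 2 also hold for lcm-closed sets.

Theorem 1 also holds for every positive rational exponent $t/d$. One takes a singular set for the exponent $t$ and replaces each element by its $d$-th power.

### A conditional lower bound

The $n$-conjecture of Browkin and Brzeziński [2] implies the following for each $n\ge3$. If $n$ nonzero integers have gcd $1$, sum zero and no vanishing proper subsum, then their absolute values are at most $C_nR^{2n}$. Here $R$ is the product of the primes dividing at least one of them.

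**Proposition 5.1.** The $n$-conjecture, assumed for all $n\ge3$, implies $k(t)\to\infty$.

*Proof.* Suppose $S$ is gcd-closed, $|S|\le n$ and $[S^t]$ is singular. By (1), $\Psi_S(x)=0$ for some $x\in S$. One term of this sum is $1$. By (6), every other nonzero term has the form $\mu m^t$ with $m\ge2$ and $1\le|\mu|\le2^n$.

Take a minimal vanishing subsum containing the term $1$. It has at least three terms, gcd $1$, and no vanishing proper subsum. If $m$ is its largest base, the conjecture gives
$$m^t\le C'_n\,(2^nm)^{2n^2}.$$
Since $m\ge2$, this bounds $t$ in terms of $n$. ∎

Thus Cao's conjecture that $k(t)=8$ for all $t\ge2$ is incompatible with the $n$-conjecture. The true order of growth of $k(t)$ remains open, and I do not expect the exponent $15$ to be optimal.
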